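\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{trm}{Theorem}[section]
\newtheorem{prop}[trm]{Proposition}
\newtheorem{lm}[trm]{Lemma}
\theoremstyle{remark}
\newtheorem{ex}{Example}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathcal{P}}
\def\Q{\mathcal{Q}}
\def\cL{\mathcal{L}}
\def\cR{\mathcal{R}}
\def\bt{\mathbf{t}}
\def\bA{\mathbf{A}}
\def\Vol{\mathrm{Vol}}
\def\reg{\mathrm{reg}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}

\title{The prime tuples conjecture for almost all slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The conjecture of Dickson, Hardy and Littlewood predicts the number of $n\leq N$ for which $a_1n+b_1,\ldots,a_tn+b_t$ are all prime. We fix the nonzero constant terms $b_i$ and prove the prediction for almost all slopes $a_i\leq H$. Here $H$ may be any power of $N$, and it may be as small as $\exp((\log\log N)^{O(1)})$. More generally, the Green-Tao-Ziegler asymptotic holds for almost all dilates of any system of linear forms, with no hypothesis of finite complexity.

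As an application, we prove the Bateman-Horn asymptotic for the polynomials $x_ix_j+b_{ij}$ attached to the edges of an arbitrary graph.
\end{abstract}

\maketitle

\section{Introduction}

The Siegel-Walfisz theorem counts the primes of the form $an+b$ with $n\leq N$, uniformly for slopes $a$ up to a power of $\log N$. For $t$ pairwise non-proportional forms with positive slopes, the conjecture of Dickson, Hardy and Littlewood predicts that
\begin{equation}\label{HL}
\sum_{n\leq N}\prod_{i=1}^t\Lambda(a_in+b_i)=N\prod_p\beta_p+o(N).
\end{equation}
Here, for a system $\Psi=(\psi_1,\ldots,\psi_t)$ of integer polynomials in $d$ variables, the local factors are
$$
\beta_p=\E_{n\in(\Z/p\Z)^d}\prod_{i=1}^t\Lambda_p(\psi_i(n)),\qquad\text{where}\quad \Lambda_q(k)=\frac{q}{\varphi(q)}1_{(k,q)=1}.
$$
No case of \eqref{HL} with $t\geq2$ and a nonzero main term is known. In several variables there is the following theorem. It is due to Green, Tao and Ziegler \cite{GT,GTM,GTZ} for bounded linear coefficients, and to Bienvenu \cite{Bie} as stated.

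\begin{trm}\label{GTZ}
Let $\Psi:\Z^d\to\Z^t$ be a system of affine-linear forms with pairwise non-proportional linear parts and nonzero local factors. Suppose that its linear coefficients are $O(\log^BN)$ and its constant terms are $O(N\log^BN)$. If $\mathcal K\subset[-N,N]^d$ is a convex body of volume $\gg N^d\log^{-B}N$ on which the forms are positive, then
$$
\sum_{n\in\mathcal K\cap\Z^d}\prod_{i=1}^t\Lambda(\psi_i(n))=(1+o(1))\Vol(\mathcal K)\prod_p\beta_p.
$$
\end{trm}

This theorem has two restrictions. The coefficients must be small, and the condition on the linear parts, called finite complexity, excludes \eqref{HL}. We remove both restrictions at the price of an exceptional set of slopes.

\begin{trm}\label{main}
Fix nonzero linear forms $\phi_1,\ldots,\phi_t:\Z^d\to\Z$, nonzero integers $b_1,\ldots,b_t$ and $\varepsilon>0$. Let $HN$ be sufficiently large, and suppose that
$$
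\min(H,N)\geq\exp\big((\log\log HN)^{C}\big),\qquad C=10^5.
$$
Let $\mathcal K\subset[-N,N]^d$ be a convex body on which the $\phi_i$ are positive. Then for all but at most $\varepsilon H^t$ tuples $a\in[H]^t$,
$$
\bigg|\sum_{n\in\mathcal K\cap\Z^d}\prod_{i=1}^t\Lambda(a_i\phi_i(n)+b_i)-\Vol(\mathcal K)\prod_p\beta_p(a)\bigg|\leq\varepsilon N^d,
$$
where $\beta_p(a)$ are the local factors of the system $(a_i\phi_i+b_i)_{i\in[t]}$.
\end{trm}

The forms $\phi_i$ may all be equal. We have made no effort to lower $C$. The theorem gives no rate of convergence, and it says nothing about any individual tuple of slopes.

\begin{ex}
Take $d=1$ and $\phi_i(n)=n$. For every $\theta>0$, the asymptotic \eqref{HL} holds for almost all slopes $a_1,\ldots,a_t\leq N^\theta$. A positive proportion of the tuples have no vanishing local factor, and for these $\prod_p\beta_p\gg_t1$.
\end{ex}

\begin{ex}
Take $\phi_i(n,m)=n+im$ and $H=N^{100}$. We obtain the expected number of arithmetic progressions $k_1,\ldots,k_t$ in $[N]$ with every $a_ik_i+1$ prime, for almost all $a\in[H]^t$. Moduli of this size are out of reach of the generalised Riemann hypothesis even for one form.
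\end{ex}

We also treat a family of nonlinear systems.

\begin{trm}\label{graphs}
Fix a simple graph $\Gamma$ on $[d]$, a nonzero integer $b_{ij}$ for each edge $ij$, and $\delta>0$. Uniformly for $N^\delta\leq N_1,\ldots,N_d\leq N$, we have
$$
\E_{x_1\in[N_1],\ldots,x_d\in[N_d]}\prod_{ij\in\Gamma}\Lambda(x_ix_j+b_{ij})=\prod_p\beta_p+o(1).
$$
\end{trm}

When $\Gamma$ is complete and $b_{ij}=1$, no local factor vanishes. We then get an asymptotic for the number of $d$-tuples in $[N]$ with all $x_ix_j+1$ prime. This is a multiplicative counterpart of Balog's theorem on the forms $x_i+x_j+1$ \cite{Bal2}.

Earlier results on \eqref{HL} on average let the constant terms vary. See Balog \cite{Bal1} for tuples, and Matom\"aki, Radziwi\l\l{} and Tao \cite{MRT} for pairs $n,n+h$ with $h\leq N^{8/33+\varepsilon}$. Skorobogatov and Sofos \cite{SS} and Browning, Sofos and Ter\"av\"ainen \cite{BST} treat random polynomials, and average over at least two coefficients of each. With the constant terms fixed, the parity problem stands in the way. If the Liouville function were constant on the shifted primes $p-1$, then $an+1$ and $a'n+1$ would never both be prime for half of the pairs $(a,a')$. This possibility was excluded only recently, by OpenAI \cite{O3}; see also \cite{O2}. The preprint \cite{X} continues that work, and finds primes in a fixed residue class to almost all large moduli, which is close to our case $t=1$.

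The proof is a chain of reductions. Theorems \ref{main} and \ref{graphs} follow from a box norm estimate for the matrix $\Lambda(an+b)$. The densification method of Conlon, Fox and Zhao \cite{CFZ} reduces this to a bilinear estimate with bounded coefficients. We then reduce to the case where one variable is very short. This step rests on the inequality $\log4>1$: a typical product $an$ has many other factorisations of the same shape, as in the work of Maier and Tenenbaum on close divisors \cite{MT}.

The short bilinear sum leads to a sparse graph defined by a determinant equation. This graph comes from \cite[Section 3]{O2}, which builds on Helfgott and Radziwi\l\l{} \cite{HR} and Pilatte \cite{Pil}. We borrow from \cite{O2} the padding by auxiliary primes, the subtraction of major arcs, the removal of thin lattices and the model of random lines. We need arbitrary weights on the short variable, and we bound the graph differently. We leave the largest primes unpadded, so that the graph becomes a random submatrix of an explicit matrix. The matrix Chernoff inequality then applies, in the spirit of Rudelson and Vershynin \cite{RV}, and no analysis of closed walks is needed.

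Apart from that inequality and classical results, we use one theorem: no Dirichlet $L$-function vanishes in $\Re s>7/8$ \cite[Theorem 1.1]{O1}. By the usual contour integration it gives $\sum_{k\leq y}\Lambda(k)=y+O(y^{9/10})$, and
\begin{equation}\label{mobius}
\sum_{\substack{m\leq y\\ m\equiv c\ (q)}}\mu(m)m^{it}\ll_\varepsilon y^{7/8}x^\varepsilon\qquad(y,q,|t|\leq x^2,\ c\in\Z).
\end{equation}

\textbf{Notation.} The asymptotic parameter is $x$, which is always large. We put $L=\log x$ and $\ell=\log L$. We write $[N]=\{1,\ldots,\lfloor N\rfloor\}$, $P(z)=\prod_{p\leq z}p$ and $\nu_z=\Lambda_{P(z)}$. The function $\Lambda$ vanishes on nonpositive integers. Implied constants may depend on the fixed data of the theorems, and $c$ in an exponent is a small positive constant. Matrix norms are operator norms. We use without comment the bound $\sum_{k\leq y,\,k\equiv b\,(a)}\tau(k)^j\ll_j(y/a)(\log y)^{O_j(1)}$ for $(a,b)=1$ and $a\leq\sqrt y$ \cite{Shiu}.

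\section{The $W$-trick}

We begin with a linear forms condition for the sieve weights $\nu_z$.

\begin{lm}\label{LF}
Fix $\delta>0$, $w_0\geq1$, a simple graph $\Gamma$ and nonzero integers $b_e$ for $e\in\Gamma$. Put $W=P(w_0)$ and $\rho=\varphi(W)/W$. Let the $x_i$ be independent, each uniform on a residue class modulo $W$ in $[X_i]$, where $\exp(\ell^3)\leq X_i\leq x$. Suppose that every edge has an endpoint with $X_i\geq x^\delta$. Let $n_0\leq x$ be a positive integer with no prime factor below $L^2$, and suppose that $\psi_{ij}=n_0x_ix_j+b_{ij}$ is coprime to $W$ for every edge $ij$. If $\sigma$ is large, $w_0\leq w\leq L$ and $w\leq z_e\leq x^{1/\sigma}$, then
$$
\E\prod_{e\in\Gamma}\rho\nu_{z_e}(\psi_e)=\E\prod_{e\in\Gamma}\rho\nu_w(\psi_e)+O(w^{-1/2}+e^{-\sigma}),
$$
and both sides are $O(1)$. The implied constants do not depend on $w_0$.
\end{lm}

\begin{proof}
Call $i$ long if $X_i\geq x^\delta$ and short otherwise, and fix the short variables. Let $\Delta$ be the product of $n_0$, the $b_e$, the short variables, and the numbers $x_ib_{jk}-x_jb_{ik}$ for distinct short neighbours $i,j$ of a long vertex $k$. The event $\Delta=0$ has probability $O(We^{-\ell^3})$. Since $\nu_{z_e}\ll L$, we may ignore it.

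The long variables are equidistributed to moduli up to $x^{\delta/4}$ coprime to $W$. By the fundamental lemma of the sieve \cite[Chapter 6]{FI}, the mean over them is
$$(1+O(e^{-\sigma}))\prod_{p>w_0}\beta_p'+O(x^{-\delta/5}),$$
where $\beta_p'$ is the mean of $\prod_{e:z_e\geq p}\Lambda_p(\psi_e)$ modulo $p$. Always $\beta'_p=1+O(1/p)$. If $p\nmid\Delta$, each $\psi_e$ vanishes modulo $p$ with probability $1/p+O(p^{-2})$, and any two vanish together with probability $O(p^{-2})$. In that case $\beta'_p=1+O(p^{-2})$.

The factors with $p\leq w$ do not depend on the $z_e$. So the two means are $O(\Theta)$, and their difference is $O(\Theta^2(e^{-\sigma}+1/w+\vartheta))$, where
$$
\Theta=\prod_{p\mid\Delta,\ p>w_0}\Big(1+\frac1p\Big)^{O(1)},\qquad \vartheta=\sum_{p\mid\Delta,\ p>w}\frac1p.
$$
The primes above $L^2$ contribute $O(1/L)$ to $\vartheta$ and a bounded factor to $\Theta$. Each nonconstant factor of $\Delta$ is divisible by a given squarefree $q$ coprime to $W$ with probability $O(1/q+We^{-\ell^3})$. Separating the factors by H\"older's inequality and expanding, we get $\E\Theta^8\ll1$ and $\E\vartheta^2\ll1/w$. The lemma follows.
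\end{proof}

In the rest of this section and in the next, $w$ is a large constant and $x$ is large in terms of $w$. We put
$$W=P(w),\qquad\rho=\varphi(W)/W,\qquad\sigma=(\log w)^2,\qquad z=x^{1/\sigma}.$$
Let $\Lambda^*$ be the restriction of $\Lambda$ to the primes above $z$. Then $\Lambda^*\ll\sigma\nu_z$ on $[1,x^2]$. We consider ranges such that
\begin{equation}\label{ranges}
x^\delta\leq HN\leq x,\qquad\min(H,N)\geq\exp(\ell^{11000}).
\end{equation}
By the divisor bound, the mean of $(\Lambda-\Lambda^*)(an+b)$ on $[H]\times[N]$ is $O(x^{-c})$. For a real function $f(a,n)$, the box norm is defined by
$$\|f\|_\square^4=\E_{a,a',n,n'}f(a,n)f(a,n')f(a',n)f(a',n').$$

\begin{prop}\label{box}
Fix $b\neq0$ and assume \eqref{ranges}. Let $a\in[H]$ and $n\in[N]$ range over residue classes modulo $W$ on which $an+b$ is coprime to $W$. Then $f(a,n)=\rho\Lambda^*(an+b)-1$ satisfies $\|f\|_\square\ll w^{-c}$.
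\end{prop}

\begin{proof}[Proof that Proposition \ref{box} implies Theorem \ref{main}]
Choose $N'\asymp N$ such that the $\phi_i$ map $\mathcal K\cap\Z^d$ into $[N']$, and take $x=HN'$. Each $\phi_i$ takes each value $O(N^{d-1})$ times on $[-N,N]^d$. Hence replacing $\Lambda$ by $\Lambda^*$ costs $o(N^d)$ on average over $a$. Let $R(a)$ be the resulting sum, and let $R_w(a)$ be the same sum with $\nu_w$ in place of $\Lambda^*$.

Fix the classes of $a$ and $n$ modulo $W$. If some $a_i\phi_i(n)+b_i$ is not coprime to $W$, these classes contribute to neither sum. Otherwise put $g_i(a,m)=\rho\Lambda^*(am+b_i)$ and $f_i=g_i-1$. Write
$$h_i(m,m')=\E_af_i(a,m)f_i(a,m'),\qquad h_i'(m,m')=\E_ag_i(a,m)g_i(a,m').$$
We have $\prod_ig_i-1=\sum_jf_j\prod_{i<j}g_i$. Let $n$ range over its class in $[-N,N]^d$. Since the $a_i$ are independent,
\begin{align*}
&\E_a\Big|\E_n1_{\mathcal K}(n)f_j(a_j,\phi_j(n))\prod_{i<j}g_i(a_i,\phi_i(n))\Big|^2\\
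&\qquad=\E_{n,n'}1_{\mathcal K}(n)1_{\mathcal K}(n')\,h_j(\phi_j(n),\phi_j(n'))\prod_{i<j}h'_i(\phi_i(n),\phi_i(n'))
\ll\|h_j\|_{L^2}\prod_{i<j}\|h_i'\|_{L^{2t}}.
\end{align*}
Here $\|h_j\|_{L^2}=\|f_j\|_\square^2$. Lemma \ref{LF}, for a complete bipartite graph, gives $\|h_i'\|_{L^{2t}}\ll\sigma^2$. Summing over the classes, we obtain $\E_a|R(a)-R_w(a)|\ll w^{-c}N^d$.

By periodicity, $R_w(a)=\Vol(\mathcal K)\prod_{p\leq w}\beta_p(a)+o(N^d)$, and this product is $O(\log^tw)$. For $p>w$ we have $\beta_p(a)=1+O(1/p)$. The error improves to $O(p^{-2})$ unless $p$ divides some $a_i$, or one of finitely many fixed nonzero linear forms in $a$. These forms are the resultants attached to the pairs of proportional $\phi_i,\phi_j$. Discard the $O(H^{t-1})$ tuples at which one of them vanishes. The sum of $1/p$ over these exceptional primes $p>w$ then has mean $O(1/w)$. So $\prod_{p>w}\beta_p(a)=1+O(w^{-1/2})$ outside a proportion $O(w^{-1/2})$ of the tuples. It remains to take $w$ large in terms of $\varepsilon$ and to apply Markov's inequality.
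\end{proof}

\section{Reduction to a bilinear estimate}

Put $z_0=\exp(\sqrt L)$ and $G(k)=\Lambda(k+b)-\nu_{z_0}(k+b)$.

\begin{prop}\label{bilinear}
Fix $b\neq0$. Suppose that $HN=x$ and $\min(H,N)\geq\exp(\ell^{11000})$. Uniformly for $|u_a|,|v_n|\leq1$, we have
$$\sum_{a\leq H}\sum_{n\leq N}u_av_nG(an)=o(x).$$
\end{prop}

\begin{proof}[Proof that Proposition \ref{bilinear} implies Proposition \ref{box}]
Put $\eta=w^{-1/2}$ and $\tilde\nu(a,n)=(1+\rho\nu_z(an+b))/2$, so that $|f|\ll\sigma\tilde\nu$. By Lemma \ref{LF} with $w_0=w$, the product of $\tilde\nu$ over the edges of any fixed bipartite graph has mean $1+O(\eta)$. The same lemma shows that $\rho\nu_{z_0}(an+b)-1$ has box norm $O(\eta^{1/4})$.

Apply Proposition \ref{bilinear}, with $HN$ in place of $x$ and with $u,v$ supported on our classes. It follows that $\Phi_v(a)=\E_nv_nf(a,n)$ satisfies $\E|\Phi_v|\ll\eta^{1/4}$ whenever $|v|\leq1$. Also $\E|\Phi_v|^3\ll\sigma^3$. Hence
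\begin{equation}\label{Phiv}
\E_a|\Phi_v(a)|^2\ll\sigma^{3/2}\eta^{1/8}.
\end{equation}

Let $h(n,n')=\E_af(a,n)f(a,n')$, and define $\tilde h$ in the same way from $\tilde\nu$. Then $|h|\ll\sigma^2\tilde h$ and $\E(\tilde h-1)^2\ll\eta$. So $h_0=h1_{\tilde h\leq2}$ is $O(\sigma^2)$, and
$$\|f\|_\square^4=\E h^2=\E h_0^2+O(\sigma^4\eta).$$
Put $F(a,n')=\E_nh_0(n,n')f(a,n)$. Then $\E h_0^2=\E h_0h=\E fF$, so that $(\E h_0^2)^2\ll\sigma^2\E\tilde\nu F^2$.

By \eqref{Phiv} we have $\E F^2\ll\sigma^6\eta^{1/8}$. To bound $\E(\tilde\nu-1)F^2$, expand $F^2$ as a mean over $n_1,n_2$, and apply the Cauchy-Schwarz inequality in $(n',n_1,n_2)$. This gives
$$
\big(\E(\tilde\nu-1)F^2\big)^2\ll\sigma^8\E_{a,a'}\Big(\E_{n'}(\tilde\nu-1)(a,n')(\tilde\nu-1)(a',n')\Big)\Big(\E_nf(a,n)f(a',n)\Big)^2.
$$
A second application of the inequality bounds this by $O(\sigma^{12}\|\tilde\nu-1\|_\square^2)=O(\sigma^{12}\eta^{1/2})$. As $\sigma=(\log w)^2$, the proposition follows.
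\end{proof}

\section{Reduction to the case of a short variable}

Define $y_0,\ldots,y_3$ by
$$\log y_0=\ell^2,\qquad\log y_1=\ell^{10002},\qquad\log y_2=\ell^{10003},\qquad\log y_3=\ell^{10033}.$$
Put $\theta=e^{-\sqrt\ell}$, and call the intervals $(e^{j\theta},e^{(j+1)\theta}]$ with $j\in\Z$ \emph{cells}. A cell, or a prime in it, is \emph{low} if the cell lies in $(y_0,y_1]$, and \emph{high} if it lies in $(y_2,y_3]$. Let $\P$ be the set of low and high primes. The sums of $1/p$ over the low and the high primes are
$$\lambda_1=10^4\log\ell+o(1),\qquad\lambda_2=30\log\ell+o(1).$$
We put $\lambda=\lambda_1+\lambda_2$ and $Y=y_3^{2\lambda}$.

\begin{dfn}
A \emph{type} $\bt$ is a set of at most $2\lambda$ low or high cells. We write $a\in\bt$ if $a$ is the product of one prime from each cell of $\bt$. The product of the left endpoints of the cells is denoted by $H_\bt$. The type is \emph{good} if it has $K\geq300\log\ell$ low cells and $s$ high cells, where $1\leq s\leq31\log\ell$.
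\end{dfn}

There are $L^{o(1)}$ types. Every $a\in\bt$ satisfies $H_\bt\leq a\leq(1+O(\theta\lambda))H_\bt$.

\begin{prop}\label{short}
Let $\bt$ be a good type, let $|u_a|\leq1$, and let $v$ be any sequence supported on $[2x/H_\bt]$. For every $A$,
$$\sum_{a\in\bt}\sum_nu_av_nG(an)\ll_A(H_\bt x)^{1/2}L^{-A}\Big(\sum_n|v_n|^2\Big)^{1/2}.$$
\end{prop}

In the rest of this section we deduce Proposition \ref{bilinear} from this. By symmetry we may assume that $N\geq H$.

\subsection{The Cauchy-Schwarz inequality}
Let $\omega_1(a)$ and $\omega_2(a)$ count the low and the high prime factors of $a$. Call $a$ \emph{normal} if its prime factors in $\P$, counted with multiplicity, lie in distinct cells, and $|\omega_i(a)-\lambda_i|\leq\lambda^{2/3}$ for $i=1,2$. By the Tur\'an-Kubilius inequality, all but a proportion $o(1)$ of $[H]$ and of $[N]$ is normal. The $\P$-part of a normal integer is at most $Y$.

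A set of values of $a$, or of $n$, of density $\kappa$ contributes $O(\kappa^{1/2}x)+o(x)$ to the sum in Proposition \ref{bilinear}. This follows from the Cauchy-Schwarz inequality and Lemma \ref{LF} for a path with two edges. After a dyadic decomposition we may therefore rename $H,N$ and assume that $x\ll HN\leq x/4$ and $N\gg\sqrt x$. We may also assume that $a$ ranges over the set $\mathcal A$ of normal integers in $(H,2H]$, and that $v$ is supported on the normal integers in $(N,2N]$. Put
$$\tilde\Phi(a)=\frac1N\sum_nv_nG(an),\qquad\Phi=1_{\mathcal A}\tilde\Phi.$$
The upper bound sieve gives $\tilde\Phi(a)\ll\ell$ for $a\leq3H$. It suffices to prove that
$$\Sigma=N\sum_a|\Phi(a)|^2=\sum_{a,n}\overline{\Phi(a)}v_nG(an)$$
is $o(x)$. Call a quantity \emph{negligible} if it is $O(x\ell^{-A})$ for every $A$.

Put $\nu=\nu_{x^{1/\ell}}+\nu_{z_0}$. We have $G(k)\ll\ell\nu(k+b)$ unless $k+b$ is a proper prime power or a prime below $x^{1/\ell}$. These exceptions are negligible. Let $w_1=\exp(\ell^{1/4})$, so that $\nu_{w_1}\ll\ell^{1/4}$. Lemma \ref{LF}, with $w_0=1$ and $\sigma=\ell$, bounds the box norm of $\nu-2\nu_{w_1}$ and gives
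\begin{equation}\label{replace}
\sum_{a\leq H'}\sum_{n\leq N'}\alpha_a\beta_n(\nu-2\nu_{w_1})(kan+b)\ll H'N'w_1^{-1/8}.
\end{equation}
This holds for $|\alpha|,|\beta|\leq1$, for $H/Y^2\leq H'\leq x$ and $N/Y^2\leq N'\leq x$, and for $k\leq Y^2$ composed of primes of $\P$.

Let $a^\flat,n^\flat$ be the parts of $a,n$ free of primes of $\P$, and let $k$ be the $\P$-part of $an$. We group the terms of $\Sigma$ according to the triple $(a^\flat,n^\flat,k)$ and apply the Cauchy-Schwarz inequality with the weight $\nu$. Up to a negligible error in $\Sigma$, this gives
\begin{equation}\label{CS}
\Sigma^2\ll\ell^2S_1S_2.
\end{equation}
Here $S_1$ is the sum of $\nu(a^\flat n^\flat k+b)$ over the triples that occur. Two pairs $(a,n)$ with the same triple can be written uniquely as $(a_0D,n_0D')$ and $(a_0D',n_0D)$, where $D,D'$ are coprime and composed of primes of $\P$. Thus
\begin{equation}\label{S2}
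S_2=\sum_{D,D'}\sum_{a_0,n_0}\overline{\Phi(a_0D)}\,\Phi(a_0D')\,v_{n_0D'}\overline{v_{n_0D}}\;\nu(DD'a_0n_0+b).
\end{equation}
In this sum $D$ and $D'$ each belong to a type, and $D/2<D'<2D$. The sum of $1/k$ over all $k$ composed of primes of $\P$ is $O(e^\lambda)=\ell^{O(1)}$. So \eqref{replace} lets us replace $\nu$ by $2\nu_{w_1}$ in $S_2$, with a negligible error.

The same replacement is allowed in $S_1$, once we have covered the range of $(a^\flat,n^\flat)$ for each $k$ by $O(\log Y)$ dyadic boxes. By the upper bound sieve, each box contains $O(e^{-2\lambda}x/k)$ pairs free of primes of $\P$. Each $k$ that occurs has $\Omega(k)\geq2\lambda-o(\lambda)$ prime factors, so the sum of $1/k$ is at most
$$4^{-\lambda+o(\lambda)}\sum_k2^{\Omega(k)}/k\ll4^{-\lambda}e^{2\lambda}\ell^{o(1)}.$$
Therefore
\begin{equation}\label{S1}
S_1\ll x\,4^{-\lambda}\ell^{10034}.
\end{equation}

\subsection{Terms with no good type}
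Since $y_1^{2\lambda}<y_2/2$, either both of $D,D'$ have a high prime factor or neither has. Normality bounds the number of their high prime factors by $31\log\ell$. So if neither has good type, we are in one of the following two cases.

Suppose first that $D,D'$ have only low prime factors. We use the standard bound $\sum_{n\leq y}g(n)\ll y\exp(\sum_{p\leq y}(g(p)-1)/p)$ for multiplicative $0\leq g\leq1$ \cite[Theorem 01]{HT}. It shows that the number of $a_0$ with $a_0D\in\mathcal A$ is at most
$$2^{\lambda_1+o(\lambda)-\omega(D)}\sum_{a_0\leq2H/D}2^{-\omega_1(a_0)}\ll2^{\lambda_1-\omega(D)}e^{-\lambda_1/2}\ell^{o(1)}\frac HD.$$
The same holds for $n_0$, with $N$ and $D'$. It also shows that $\sum_{2^{j-1}\leq D\leq2^{j+2}}2^{-\omega(D)}/D\ll(1+j)^{-1/2}$. Hence the sum of $2^{-\omega(D)-\omega(D')}/(DD')$ over $D\asymp D'\leq Y$ is $O(\log\ell)$. These terms contribute $O(x4^{\lambda_1}e^{-\lambda_1}\ell^3)$ to $S_2$. By \eqref{S1}, their contribution to \eqref{CS} is
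$$\ll x^2\,4^{-\lambda_2}\ell^{39}\ll x^2\ell^{-2},$$
because $30\log4>41$.

Suppose next that $D$ and $D'$ both have fewer than $K_0=300\log\ell$ low prime factors. We have $\sum_{j\leq K_0}\binom mj\leq10^{K_0}(11/10)^m$. So for given normal $a,n$, the number of such pairs with $D\mid a$ and $D'\mid n$ is at most
$$\ell^{o(1)}\big(2^{\lambda_2}10^{K_0}(11/10)^{\lambda_1}\big)^2\ll\ell^{3330}.$$
These terms contribute $O(x\ell^{3333})$ to $S_2$. As $4^\lambda\geq\ell^{13900}$, they contribute $o(x^2)$ to \eqref{CS}.

\subsection{Terms with a good type}
We show that the remaining terms of $S_2$ are negligible. We take absolute values for each pair $(D,D')$, so by symmetry we may assume that $D$ has a good type $\bt$.

The normality of $a_0D$ depends only on $a_0$ and $\bt$. So does the condition $H<a_0D\leq2H$, apart from $O(\theta\lambda H/D)$ values of $a_0$. With a negligible error we may thus replace $\Phi(a_0D)$ by $1_{\mathcal A_\bt}(a_0)\tilde\Phi(a_0D)$, for some set $\mathcal A_\bt\subset[2H/H_\bt]$.

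Next we apply Brun's pure sieve to $\nu_{w_1}$. We keep the divisors $q$ of $P(w_1)$ with at most $j=\lfloor\sqrt\ell\rfloor$ prime factors. On average over $n_0$, the error is $O(\ell(\log\ell)^{j+1}/(j+1)!)$, so its contribution is negligible. The divisors kept satisfy $q\leq w_1^j=L^{o(1)}$.

Fix $q$, the class of $a_0$ modulo $q$, $\bt$ and $D'$. The sum over $n_0$ is now $O(N/D')$ and does not depend on $a_0$. We are left with
$$
\frac N{D'}\sum_{D\in\bt}\Big|\sum_{a_0}\psi(a_0)\tilde\Phi(a_0D)\Big|=\frac1{D'}\sum_{D\in\bt}u_D\sum_m(\psi*v)(m)G(Dm),
$$
where $|u_D|=1$, and $\psi\ll\ell$ is supported on $[2H/H_\bt]$ and does not depend on $D$. We have $\psi*v\ll\ell\tau$, so Proposition \ref{short} bounds this by $O(xL^{-A}/D')$ for every $A$. Summing over $D'$ and the $L^{o(1)}$ other choices completes the proof of Proposition \ref{bilinear}.

\section{Reduction to a determinant sum}

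We now fix a good type $\bt$ and write $H=H_\bt$. Let $\P_1,\ldots,\P_K$ and $\Q_1,\ldots,\Q_s$ be the sets of primes in its low and its high cells. Every $a\in\bt$ factors as $a=DQ$, where $D$ is the product of its low primes and $Q$ that of its high primes. We write $a'=D'Q'$ in the same way. Splitting $H=H_0H_1$ accordingly, we have
$$H_0\leq D\leq2H_0,\qquad H_1\leq Q\leq2H_1,\qquad H\leq a\leq2H.$$
Put $V=y_1^{2\lambda}$. For every fixed $B$,
\begin{equation}\label{sizes}
D\leq V,\qquad L^B\leq L^K\leq V,\qquad V^B\leq y_2\leq H_1,\qquad\log H=\ell^{O(1)}.
\end{equation}
Let $T=\lfloor H/V^{12}\rfloor$ and $\psi(y)=\max(1-|y|,0)$, and let $c_d$ denote the Ramanujan sum. For $t\in\Z$ put
$$\mathfrak m(t)=\frac1T\psi\Big(\frac tT\Big)\sum_{d\leq V^6}c_d(t),\qquad\varpi(t)=1_{t=0}-\mathfrak m(t).$$
Both functions are even and supported on $|t|<T$. Moreover $\mathfrak m\ll V^{24}/H$ and $\sum_t|\varpi(t)|\ll V^{12}$.

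Suppose that the high primes are coloured red and blue. We call $a$, or $Q$, red or blue if all its high prime factors have that colour.

\begin{prop}\label{det}
Let $M,R$ be integers with $x^{1/200}\leq M\leq R$ and $X=MR\leq5x$. Let $u$ be supported on the red and $u'$ on the blue elements of $\bt$. Let $f,f'$ be supported on $(M,2M]\times(R,2R]$. If these four functions are bounded by $1$, then for every $A$,
$$
\sum_{(a,a')=1}u_au'_{a'}\sum_{m,r,m',r'}f(m,r)f'(m',r')\,\varpi\big(amr'-a'm'r-b(a-a')\big)\ll_AHXL^{-A}.
$$
\end{prop}

In this section we deduce Proposition \ref{short}. Put $U=x^{1/100}$. Vaughan's identity gives $\Lambda=\Lambda1_{\leq U}+\Lambda^{\mathrm I}+\Lambda^{\mathrm{II}}$, where
$$\Lambda^{\mathrm I}(k)=\sum_{d\mid k,\ d\leq U^2}(\gamma_d+\gamma_d'\log k),\qquad\Lambda^{\mathrm{II}}=(\mu1_{>U})*(\Lambda1_{>U})*1,$$
and $\gamma_d,\gamma'_d\ll L$. The first term is trivially acceptable. For each remaining piece $g$ of $\Lambda-\nu_{z_0}$, the Cauchy-Schwarz inequality in $n$ leaves us to prove that
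\begin{equation}\label{goal}
\sum_{a,a'\in\bt}u_a\overline{u_{a'}}\sum_ng(an+b)g(a'n+b)\ll_AHxL^{-A}.
\end{equation}
Our pieces satisfy $g\ll L^2\tau$. Only $O(H^2/y_0)$ pairs $a,a'$ have a common factor, so we may assume that $(a,a')=1$.

\subsection{The Type I piece}
Let $g=\Lambda^{\mathrm I}-\nu_{z_0}$, with $n\leq2x/H$. We claim that
\begin{equation}\label{AP}
\sum_{k\in I,\ k\equiv k_0\ (q)}g(k)\ll\frac xqe^{-c\sqrt L}
\end{equation}
for every interval $I\subset[1,5x]$, whenever $q\leq x^{1/10}$ and $q_0=(k_0,q)\leq|b|H$.

Up to $O(U^2L^2)$, the sum of $\Lambda^{\mathrm I}$ over this progression depends on $k_0$ only through $q_0$. So we may replace it by $\varphi(q/q_0)^{-1}\sum_{k\in I,(k,q)=q_0}\Lambda^{\mathrm I}(k)$. The corresponding sum of $\Lambda^{\mathrm{II}}$ is $O(xU^{-1/8}x^{o(1)})$, by M\"obius inversion and \eqref{mobius}. That of $\Lambda$ is $1_{q_0=1}|I|+O(x^{9/10})$. Hence $\Lambda^{\mathrm I}$ contributes $1_{q_0=1}|I|/\varphi(q)$, with an acceptable error. The function $\nu_{z_0}$ contributes $0$ if $q_0>1$, because $q_0<z_0$. If $q_0=1$, it contributes $|I|/\varphi(q)$ with an acceptable error, by the fundamental lemma. This proves \eqref{AP}.

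Now expand $\nu_{z_0}$ by M\"obius inversion, and keep only the divisors $d\leq U^2$. This changes its value only at integers whose $z_0$-smooth part exceeds $U^2$. There are $O(xe^{-c\sqrt L})$ of these up to $5x$ \cite[Theorem 07]{HT}. We make this change in $g(a'n+b)$. By partial summation, the sum over $n$ in \eqref{goal} is then
$$\ll xe^{-c\sqrt L}+L^2\sum_{d\leq U^2}\max_I\Big|\sum_{n\in I,\ d\mid a'n+b}g(an+b)\Big|.$$
In the inner sum, $an+b$ runs over one class modulo $ad$, whose greatest common divisor with $ad$ divides $b(a-a')$. So \eqref{AP} gives the bound $O(xe^{-c\sqrt L})$, and \eqref{goal} follows.

\subsection{The Type II pieces}
On $[1,5x]$, the function $\Lambda^{\mathrm{II}}$ is a sum of $O(L^2)$ convolutions $g=\alpha*\beta$. Here $\alpha,\beta\ll L$ are supported on $(M,2M]$ and $(R,2R]$, with $M,R$ as in Proposition \ref{det}. One of the two factors is $\mu$ restricted to an interval beyond $U$. So \eqref{mobius} gives
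\begin{equation}\label{Gt}
\sum_{k\equiv k_0\ (d)}g(k)k^{it}\ll Xx^{-1/1000}\qquad(d\leq V^6,\ |t|\leq x^2).
\end{equation}
By positivity, we may let $n$ run over all of $\Z$ before expanding the square that led to \eqref{goal}. For coprime $a,a'$, the pairs $(k,k')=(a'n+b,an+b)$ are exactly the solutions of $ak-a'k'=b(a-a')$.

Colour the high primes independently at random. If $(Q,Q')=1$, then $Q$ is red and $Q'$ is blue with probability $4^{-s}$. Otherwise this is impossible. As $4^s=\ell^{O(1)}$, we may fix a colouring, and assume that $a$ is red and $a'$ is blue. Write $k=mr'$ and $k'=m'r$, and use $1_{t=0}=\varpi(t)+\mathfrak m(t)$. Proposition \ref{det}, with $f$ and $f'$ proportional to $\alpha_m\beta_r$, handles $\varpi$. It remains to prove that
\begin{equation}\label{major}
\sum_{(D,D')=1}u_au'_{a'}\sum_{k,k'}g(k)g(k')\,\mathfrak m\big(ak-a'k'-b(a-a')\big)\ll HX/V.
\end{equation}

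\subsection{The major arcs}
For given $a,a',k$, there are $O(1)$ values of $k'$ with $ak-a'k'=O(H)$. Hence
\begin{equation}\label{trivial}
\sum_{a,a'}\ \sum_{\substack{k,k'\leq4X\\ak-a'k'=O(H)}}\tau(k)^2\tau(k')^2\ll H^2XL^{O(1)}.
\end{equation}
Split $a$ and $a'$ into intervals of length $T/V^{30}$. On each pair of intervals, replace $b(a-a')$ by a constant $t_0$ inside $\psi$. By \eqref{trivial}, the total error is $O(HXV^{-5})$. Then fix $d$, $D$, $D'$ and the classes of $a,a',k,k'$ modulo $d$. This leaves $V^{O(1)}$ sums, each equal to $O(V^6/T)$ times
$$
\sum_{n,n'}e_ne'_{n'}\psi\Big(\frac{n-n'-t_0}T\Big)=\frac1T\int\Big(\sum_{y<n\leq y+T}e_n\Big)\Big(\sum_{y<n'+t_0\leq y+T}e'_{n'}\Big)dy.
$$
Here $e$ is the Dirichlet convolution of the restrictions of $u$ and $g$, and $e'$ is defined in the same way from $u'$. Both are supported on integers of size $HX$.

Let $\mathcal U(t)$ and $\mathcal G(t)$ be the sums of $u_aa^{it}$ and $g(k)k^{it}$ under these restrictions, and let $T_0=HX/T\asymp XV^{12}$. By Plancherel's theorem and the averaging device of Saffari and Vaughan \cite{SV},
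$$
\int\Big|\sum_{y<n\leq y+T}e_n\Big|^2dy\ll\frac{T^2}{HX}\,\mathcal I,\qquad\mathcal I=\int\frac{|\mathcal U(t)\mathcal G(t)|^2}{(1+|t|/T_0)^2}\,dt.
$$
So it suffices to show that $\mathcal I\ll H^2X^2V^{-B}$ for every fixed $B\geq13$. The case of $e'$ is identical.

The mean value theorem for Dirichlet polynomials gives $\int|\mathcal G|^2(1+|t|/T_0)^{-2}dt\ll X^2V^{13}$. This disposes of the $t$ with $|\mathcal U(t)|\leq H_1V^{-B}$. The same theorem disposes of $|t|>x^2$.

Let $\mathcal E$ be the set of the remaining $t$, and let $j=\lceil2L/\log H_1\rceil$. Since $D$ is fixed, $|\mathcal U|^j$ is the modulus of a Dirichlet polynomial of length $(2H_1)^j$. Its coefficients are at most $(j!)^s$ in modulus, and their moduli sum to at most $H_1^j$. Thus
$$\int_{|t|\leq x^2}|\mathcal U(t)|^{2j}dt\ll(2j^s)^jH_1^{2j}.$$
So $\mathcal E$ has measure $O((2j^sV^{2B})^j)$, which is $x^{o(1)}$ by \eqref{sizes}. On $\mathcal E$ we use \eqref{Gt}. This proves \eqref{major}, and with it Proposition \ref{short}.

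\section{The determinant graph}

In this section we prove Proposition \ref{det}. Put $J=\lfloor L^{2/5}\rfloor$ and $Z=H^J$. Then $J^K\leq V$ and $\log Z=L^{2/5+o(1)}$. By the prime number theorem, $|\P_i|\geq2J$ for each $i$.

\subsection{Padding}
We first discard the terms with $(Qm,r)>V^{100}$. Put $k=mr'$, $k'=m'r$ and $n=ak-a'k'$. For such a term, $\kappa=(ak,k')$ exceeds $V^{100}$ and divides $n$. For given $a,a',n$, the integer $k'$ lies in one class modulo $a$, so there are $O(X/H)$ pairs $(k,k')$. If $(n,Q)=1$, then $(a,\kappa)\leq V$, and only $O(\tau(n)X/(HV^{99}))$ of these pairs have $\kappa>V^{100}$. The $n=O(H)$ with $(n,Q)>1$ number $O(sH/y_2)$, and they do not include $b(a-a')$.

It follows that the quadruples $(a,a',k,k')$ concerned have total weight $O(HXV^{-70})$ with respect to $|\varpi|$. The sum of $|\varpi|\tau(k)^2\tau(k')^2$ over all quadruples is $O(HXV^{25})$, by \eqref{trivial} and the divisor bound in progressions. By the Cauchy-Schwarz inequality, the discarded terms contribute $O(HX/V)$. We discard the terms with $(Q'm',r')>V^{100}$ in the same way. Let $\Sigma$ be the remaining sum.

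A \emph{label} is a pair $(S,Q)$, where $S$ consists of $J$ primes from each $\P_i$, and $Q$ is a product of one prime from each $\Q_i$. Let $E_S$ be the product of the primes in $S$, so that $E_SQ\leq Z/2$. A \emph{direction} of $S$ is a number $E=E_S/D$, where $D$ is a product of one prime from each $S\cap\P_i$. There are $J^K$ directions.

\begin{dfn}
Let $\xi\in\R^2$ be nonzero, and let $\hat\xi\in\hat\Z^2$ be nonzero modulo every prime. Write $\langle z\rangle=\xi\cdot z/M$. Let $\cL_E=\{z\in\Z^2:E\mid\hat\xi\cdot z\}$, which is a lattice of index $E$. A \emph{pre-vertex} is a triple $(z,S,Q)$, consisting of a vector $z\in\cL_{E_S}$ and a label, such that
\begin{itemize}
\item $E_SQ<\langle z\rangle\leq2E_SQ$;
\item $z\notin\kappa\cL_E$ for every direction $E$ of $S$ and every integer $\kappa>V^{101}$.
\end{itemize}
It is a \emph{vertex} if moreover $Q\mid\hat\xi\cdot z$. It is \emph{regular} if, for every direction $E$ of $S$, no nonzero $y\in\cL_E$ satisfies both $|\langle y\rangle|\leq EH^{0.4}$ and $|\det(z,y)|\leq EH^{0.4}$.
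\end{dfn}

We define a matrix $\bA$ whose rows are the pre-vertices with $Q$ red, and whose columns are those with $Q'$ blue. The entry at $(z,S,Q)$ and $(z',S',Q')$ is zero unless $S\cap S'$ has exactly $J-1$ primes in each $\P_i$. In that case let $E$ be the product of the primes in $S\cap S'$, and put $a=E_SQ/E$ and $a'=E_{S'}Q'/E$. These are coprime elements of $\bt$, and the entry is
\begin{equation}\label{entry}
u_au'_{a'}\,\varpi\big(\det(z,z')/E-b(a-a')\big).
\end{equation}

Take $\xi=\hat\xi=(1,0)$ for the moment. If $(m,r)\in(M,2M]\times(R,2R]$ and $(Qm,r)\leq V^{100}$, then $((E_SQm,r),S,Q)$ is a vertex. Let $\mathbf f$ take the value $f(m,r)$ at these vertices and vanish elsewhere, and define $\mathbf f'$ in the same way. Each term of $\Sigma$ arises once for each choice of $S\cap S'$. Hence
\begin{equation}\label{lift}
\mathcal N_0\Sigma=\mathbf f^{\,\mathsf T}\bA\mathbf f',\qquad\mathcal N_0=\prod_{i=1}^K\binom{|\P_i|-2}{J-1}.
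\end{equation}
For $n\geq2J$ we have $\binom nJ\leq\frac{2n}J\binom{n-2}{J-1}$. So the number of labels is at most
$$\mathcal N=\mathcal N_0H(2/J)^K.$$

\subsection{Norms of submatrices}
We return to general $\xi,\hat\xi$. Let $\bA^\reg$ be the submatrix of $\bA$ on the regular rows and columns.

If $(z,S,Q)$ is a pre-vertex and $q$ is a prime factor of $Q$, then $z\not\equiv0\pmod q$. So $z$ lies on exactly one of the $q+1$ lines through the origin in $(\Z/q\Z)^2$. A \emph{restriction} selects, for some of the indices $i\in[s]$, a prime $q_i\in\Q_i$ and a line modulo $q_i$. It keeps the pre-vertices for which each $q_i$ divides $Q$ and $z$ lies on the selected lines. Its \emph{modulus} is the product of the $q_i$.

\begin{lm}\label{blocks}
Apply restrictions of moduli $F$ and $F'$ to the rows and the columns. The resulting submatrices of $\bA$ and $\bA^\reg$ have norms
$$\ll V^{115}\frac{H_1}{\sqrt{FF'}}\qquad\text{and}\qquad\ll J^{K/2}\frac{H_1}{\sqrt{FF'}}$$
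respectively.
\end{lm}

\begin{proof}
Except in the last step we use Schur's test: the squared norm is at most the largest absolute row sum times the largest absolute column sum. Let $\phi(F)$ be $F/H_1$ times the largest absolute row sum after a restriction of modulus $F$ on the columns. The same bounds will hold with rows and columns exchanged. Thus we must bound $\phi(F)\phi(F')$.

Fix a row $(z,S,Q)$ and a direction $E$, and put $\cL=\cL_E$ and
$$\cR=\{y\in\R^2:|\langle y\rangle|\leq EH,\ |\det(z,y)|\leq EH\}.$$
As $\langle z\rangle\asymp EH$, the area of $\cR$ is $\asymp EH$. A column with a nonzero entry in this direction is determined by $a'$ and $z'$. There are $O(H/F)$ choices of $a'$, and $z'$ lies in $\cL\cap O(1)\cR$.

\emph{The crude bound.} Write $z=\kappa z^*$ with $z^*$ primitive in $\cL$, so that $\kappa\leq V^{101}$. Points of $\cL$ with the same value of $\det(z,\cdot)$ differ by multiples of $z^*$. So $O(\kappa)$ of them lie in $O(1)\cR$. Therefore
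\begin{equation}\label{crude}
\phi(F)\ll\frac F{H_1}J^K\frac HFV^{101}\sum_t|\varpi(t)|\ll V^{115}.
\end{equation}
This proves the first claim.

From now on all rows and columns are regular. Then $H^{-0.6}\cR$ contains no nonzero point of $\cL$. By Minkowski's second theorem, $\cL$ has a basis in which the points of $O(1)\cR$ have coordinates $O(Y_1)$ and $O(Y_2)$, where
\begin{equation}\label{shape}
Y_1Y_2\asymp H,\qquad H^{0.4}\ll Y_2\leq Y_1\leq H^{0.6}.
\end{equation}
Write $\bA^\reg$ as the difference of the two matrices coming from $1_{t=0}$ and from $\mathfrak m$. Let $\phi_0$ and $\phi_1$ be the corresponding functions $\phi$.

\emph{The matrix coming from $\mathfrak m$.} The restriction confines $z'$ to a sublattice of index $F$ in $\cL$. This sublattice has $O(H/F+H^{0.6})$ points in $O(1)\cR$. Hence
$$\phi_1(F)\ll J^KV^{25}(1/F+H^{-0.4}).$$
A modulus $F>1$ is at least $y_2$. So \eqref{sizes} gives $\phi_1(F)\phi_1(F')\ll1$ unless $F=F'=1$.

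\emph{The matrix coming from $1_{t=0}$.} A nonzero entry now requires
\begin{equation}\label{edge}
\det(z,z')=bE(a-a')=b(E_SQ-E_{S'}Q').
\end{equation}
Fix also the low part $D'$ of $a'$. Modulo each prime factor of $D'F$, the vector $z'$ lies on a prescribed line, and $\det(z,z')\equiv bEa\not\equiv0$. This determines $z'$ modulo $D'F$. So $z'$ lies in one coset of $D'F\cL$, and by \eqref{shape} there are $O(H/(D'F)^2+H^{0.6}/(D'F)+1)$ choices for it. Each of them determines $Q'$ through \eqref{edge}. Summing over the at most $H_0$ values of $D'$, and over $E$, we obtain
$$\phi_0(F)\ll J^K\Big(\frac1F+\frac{H^{0.6}}{H_1}+\frac{VF}{H_1}\Big).$$
Thus $\phi_0(1)\ll J^K$. If the restriction involves some but not all of the indices, then $y_2\leq F\leq2H_1/y_2$, and $\phi_0(F)\ll1$.

Suppose that it involves all of them, so that $Q'=F$ is prescribed. We claim that the row has at most one nonzero entry in all directions together. Let $(z',S',Q')$ and $(z'',S'',Q')$ give two, in the directions $E$ and $\tilde E=E_S/\tilde D$. By \eqref{edge}, both determinants are congruent to the unit $bE_SQ$ modulo $Q'$. As $z'$ and $z''$ lie on the same lines, $z'\equiv z''\pmod{Q'}$. Now $\tilde Dz''\in\cL$ and $(Q',E)=1$, so $y=\tilde D(z'-z'')/Q'$ belongs to $\cL$. Since $\tilde E\asymp E$, it also belongs to $O(V/H_1)\cR\subset H^{-0.6}\cR$. Regularity forces $y=0$. Then \eqref{edge} gives $S'=S''$, which proves the claim. So again $\phi_0(F)\ll1$.

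We conclude that $\phi_0(F)\phi_0(F')\ll J^K$ unless $F=F'=1$.

\emph{The unrestricted matrix.} Let $F=F'=1$. Split $\bA^\reg$ according to the common direction $E$. Each row and each column meets $J^K$ of the parts, so the norm is at most $J^K$ times the largest norm of a part. Split each part further into at most $V^2$ pieces, according to $D$ and $D'$.

Choose a linear form $\zeta$ such that $\det(z,y)=\langle z\rangle\zeta(y)-\zeta(z)\langle y\rangle$. At a nonzero entry, the slopes $\zeta(z)/\langle z\rangle$ and $\zeta(z')/\langle z'\rangle$ differ by $O(1/(EH))$. So, at the cost of a constant factor, we may assume that all slopes lie in one interval of length $O(1/(EH))$. All the vectors then lie in $\cL\cap O(1)\cR$, where $\cR$ is attached to any one of the rows.

We use coordinates $(y_1,y_2)$ as in \eqref{shape}, remove the bounded factors $u_a,u'_{a'}$, and let $ba$ and $ba'$ range over all of $\Z$. The matrix becomes $\varpi(\pm(y_1y_2'-y_2y_1')-ba+ba')$. Taking the Fourier transform in $ba$ and $ba'$ bounds its norm by
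$$\sup_{\alpha}|\hat\varpi(\alpha)|\,\|N_\alpha\|^2,\qquad N_\alpha=\big(e^{2\pi i\alpha yy'}\big)_{y=O(Y_1),\ y'=O(Y_2)}.$$
Here
$$\hat\varpi(\alpha)=1-\sum_{d\leq V^6}\sum_{\substack{j\bmod d\\(j,d)=1}}\Big(\frac{\sin\pi T(\alpha-j/d)}{T\sin\pi(\alpha-j/d)}\Big)^2.$$
All fractions but the nearest contribute $O(V^{24}/T^2)$ in total, so $\hat\varpi\ll1$.

Choose a reduced fraction $j/d$ with $d\leq H/V^6$ and $|\alpha-j/d|\leq V^6/(dH)$. If $d\leq V^6$, then $\hat\varpi(\alpha)\ll V^{-6}$, and trivially $\|N_\alpha\|^2\ll H$. If $d>V^6$, Vinogradov's bilinear estimate \cite[Chapter 13]{IK} gives
$$\|N_\alpha\|^2\ll(Y_1Y_2/d+Y_1+Y_2+d)L\ll HV^{-5}.$$
Altogether $\|\bA^\reg\|\ll J^KV^2\cdot HV^{-5}\ll H_1$, as required.
\end{proof}

\subsection{Random submatrices}
Let $A$ and $A^\reg$ be the submatrices of $\bA$ and $\bA^\reg$ on the \emph{vertices} with $|z|\leq Z^{12}$. There are at most $Z^{26}$ pre-vertices in this range.

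\begin{lm}\label{most}
For all but $O(M^2Z^{-20})$ coprime pairs $\xi\in[M]^2$, with $\hat\xi=\xi$, we have
$$\|A\|\ll(2L)^sV^{115},\qquad\|A^\reg\|\ll(2L)^sJ^{K/2}.$$
\end{lm}

\begin{proof}
We use the matrix Chernoff inequality \cite[Theorem 1.1]{Tr} in the following form. Let $X_q$ be independent positive semidefinite $n\times n$ matrices with $\|X_q\|\leq\varrho$ and $\|\sum_q\E X_q\|\leq\mu$. Then $\|\sum_qX_q\|\leq2\mu+L\varrho$, except with probability at most $ne^{-L}$.

First let $\xi$ be uniform in the real square $[0,M]^2$, and let $\hat\xi$ be independent of $\xi$ and Haar distributed among the vectors that are nonzero modulo every prime. Condition on $\xi$ and on the components of $\hat\xi$ at the low primes. This fixes $\bA$ and $\bA^\reg$. For the high primes $q$, the lines $\omega_q=\{z:\hat\xi\cdot z\equiv0\bmod q\}$ are independent and uniform. A pre-vertex is a vertex exactly when $z\in\omega_q$ for every $q\mid Q$. So $A$ is obtained by $2s$ independent selections: one on the rows and one on the columns for each $i\in[s]$.

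Consider the selection $\Pi$ on the rows for the index $i$, applied to a fixed matrix $B$. Let $Q_i$ be the left endpoint of the corresponding cell. Let $\Pi_{q,\omega}$ keep the rows with $q\mid Q$ and $z\in\omega$. Then $B^*\Pi B=\sum_qB^*\Pi_{q,\omega_q}B$ is a sum of independent terms, and its mean is at most $B^*B/Q_i$. So, except with probability $Z^{26}e^{-L}$,
$$\|\Pi B\|^2\leq2L\max\Big(\frac{\|B\|^2}{Q_i},\ \max_{q,\omega}\|\Pi_{q,\omega}B\|^2\Big).$$
The same holds for a selection on the columns. We apply this to the $2s$ selections in turn. Each time we condition on the later selections, and take a union bound over the at most $H^5$ restrictions arising from the earlier ones. The product of $1/Q_i$ over the indices not involved in a restriction of modulus $F$ is at most $F/H_1$. So Lemma \ref{blocks} shows that both bounds of the present lemma hold, except with probability $Z^{27}e^{-L}$.

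Let $B$ now denote $A$ or $A^\reg$, let $\beta\geq1$ be the bound just obtained for it, and let $k=\lceil25\log Z\rceil$. Then $Z^k=\exp(L^{4/5+o(1)})$. Since always $\|B\|\leq2Z^{26}$, we get
\begin{equation}\label{moment}
\E\tr(BB^*)^k\leq2Z^{26}\beta^{2k}.
\end{equation}

We transfer this to integer vectors. Expand the trace as a sum over $Z^{O(k)}$ sequences of $2k$ triples $(z,S,Q)$. Each term is a product of numbers \eqref{entry}, which do not depend on $\xi$ or $\hat\xi$, times the indicator that the triples are vertices (or regular vertices). This indicator depends only on $\hat\xi$ modulo an integer $\mathfrak q\leq Z^{2k}$, and on the position of $\xi$ relative to $Z^{O(1)}$ lines. Indeed, the identity
$$(\xi\cdot z)y-(\xi\cdot y)z=\det(z,y)(-\xi_2,\xi_1)$$
shows that only vectors with $|y|\leq|z|+1$ matter in the definition of regularity. These lines cut the square into $Z^{O(1)}$ convex sets.

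By M\"obius inversion, the number of coprime pairs in a convex subset of $[0,M]^2$ and in a given primitive class modulo $\mathfrak q$ is $6/\pi^2$ times the area, divided by the number of primitive classes, up to $O(M\log M)$. Hence
$$\sum_{\xi\in[M]^2,\ (\xi_1,\xi_2)=1}\tr(BB^*)^k=\frac6{\pi^2}M^2\,\E\tr(BB^*)^k+O(Z^{O(k)}M\log M).$$
The error is $O(M^2)$, because $M\geq x^{1/200}$. By \eqref{moment}, only $O(M^2Z^{26}e^{-2k})$ pairs have $\|B\|>e\beta$.
\end{proof}

\subsection{End of the proof}
We return to \eqref{lift}. There the vectors $z=(z_1,z_2)$ satisfy $M\leq z_1\leq ZM$. At a nonzero entry, the slopes $z_2/z_1$ and $z_2'/z_1'$ differ by $O(1/(EHM^2))$, which is less than $M^{-2}$.

Cut the real line into arcs at the Farey fractions of order $M$. An arc $[\eta_1/\xi_1,\eta_2/\xi_2)$ has length $1/(\xi_1\xi_2)\geq M^{-2}$. Modulo $1$ it is determined by the coprime pair $\xi\in[M]^2$, and $\xi_1+\xi_2>M$. Call the arc \emph{bad} if $\min(\xi_1,\xi_2)<MZ^{-10}$, or if $\xi$ is an exception in Lemma \ref{most}. The bad arcs have total length $O(Z^{-10})$ modulo $1$.

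The vectors with slope in the arc are nonnegative integer combinations of $(\xi_1,\eta_1)$ and $(\xi_2,\eta_2)$. So $O(Z^2M^2/(\xi_1\xi_2))$ of them have $z_1\leq ZM$. For a given label, each pair $(z_1,z_2\bmod z_1)$ comes from $O(R/M)$ pairs $(m,r)$. Therefore the bad arcs contain $O(\mathcal NXZ^{-8})$ vertices of the support of $\mathbf f$. Since $\|\bA\|\leq Z$ by \eqref{crude}, these rows contribute $O(\mathcal NXZ^{-3})$ to \eqref{lift}.

Now take an arc that is not bad. Consider the rows with slope in the arc, and the columns with slope within $M^{-2}$ of it. Express their vectors in the basis $(\xi_1,\eta_1),(\xi_2,\eta_2)$. This preserves determinants, and turns the first coordinate into the linear form with coefficients $\xi$. The new coordinates are at most $2Z^{11}$ in absolute value. So the block of $\bA$ on the supports of $\mathbf f$ and $\mathbf f'$ is a submatrix of the matrix $A$ attached to $\xi$, and regularity has the same meaning in both. Each column belongs to $O(1)$ of these blocks.

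Let $\mathcal N^*$ be the number of irregular vertices in the supports of $\mathbf f$ and $\mathbf f'$. Lemma \ref{most} and the Cauchy-Schwarz inequality give
\begin{equation}\label{final}
\mathcal N_0\Sigma\ll(2L)^sJ^{K/2}\mathcal NX+(2L)^sV^{115}(\mathcal NX\mathcal N^*)^{1/2}.
\end{equation}

To bound $\mathcal N^*$, fix a label and a direction, and hence $a$. If $(m,r)$ violates regularity in this direction, then $ry=amj+t$ for some integers with $1\leq y\leq MH^{0.4}$ and $|t|\leq H^{0.4}$. It follows that $1\leq j\ll RH^{-0.6}$. So the number of such $(m,r)$ is at most
$$\sum_{|t|\leq H^{0.4}}\ \sum_{k\ll XH^{-0.6}}\tau(k)\tau(ak+t).$$
Apply H\"older's inequality with exponent $20$ on $\tau(ak+t)$, and extend the sum of $\tau^{20}$ to all integers up to $O(XH^{0.4})$. This gives the bound $XH^{-0.2+1/20}L^{O(1)}\leq XH^{-0.1}$. Hence $\mathcal N^*\ll\mathcal NXJ^KH^{-0.1}$.

By \eqref{sizes}, the second term of \eqref{final} is smaller than the first. We conclude that
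$$\Sigma\ll HX(2L)^s(2/\sqrt J)^K\ll HXL^{-10\log\ell},$$
because $K\geq300\log\ell$, $s\leq31\log\ell$ and $\sqrt J\sim L^{1/5}$. This proves Proposition \ref{det}. Propositions \ref{short}, \ref{bilinear} and \ref{box} follow, and so does Theorem \ref{main}.

\section{Application to the polynomials $x_ix_j+b_{ij}$}

\begin{proof}[Proof of Theorem \ref{graphs}]
Take $x=N^2$, so that \eqref{ranges} holds for every edge, and use the notation of Proposition \ref{box}. We may replace $\Lambda$ by $\Lambda^*$. Fix classes modulo $W$ for the $x_i$ on which every $x_ix_j+b_{ij}$ is coprime to $W$; the other classes contribute nothing. Put
$$g_{ij}=\rho\Lambda^*(x_ix_j+b_{ij}),\qquad\tilde\nu_{ij}=(1+\rho\nu_z(x_ix_j+b_{ij}))/2.$$
We claim that $\E\prod_{e\in\Gamma}g_e=1+O(w^{-c})$.

By telescoping, it suffices to bound $\mathcal T=\E f\prod_{e\neq12}h_e$, where $12$ is an edge, $f=g_{12}-1$, and each $h_e$ is $1$ or $g_e$. Let $y=(x_3,\ldots,x_d)$. Write $\prod_{e\neq12}\tilde\nu_e=\Xi(y)U_y(x_1)U'_y(x_2)$, according as the edge contains neither $1$ nor $2$, contains $1$, or contains $2$. For each $y$, apply the Cauchy-Schwarz inequality in $x_1$ with the weight $U_y$, and then in $(x_2,x_2')$ with the weight $U'_y(x_2)U'_y(x_2')$. H\"older's inequality in $y$ and Lemma \ref{LF} then give
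$$
\mathcal T^4\ll\sigma^{O(1)}\E_{x_1,x_1',x_2,x_2'}f(x_1,x_2)f(x_1,x_2')f(x_1',x_2)f(x_1',x_2')\,\Omega,
$$
where
$$\Omega=\E_y\Xi(y)U_y(x_1)U_y(x_1')U'_y(x_2)U'_y(x_2').$$
Expand $(\Omega-1)^2$ using two independent copies of $y$. By Lemma \ref{LF}, its mean against the four corresponding copies of $\tilde\nu_{12}$ is $O(w^{-1/2})$. Therefore $\mathcal T^4\ll\sigma^{O(1)}(\|f\|_\square^4+w^{-1/4})$, and Proposition \ref{box} proves the claim.

Summing over the classes, we find that the mean in the theorem is $\prod_{p\leq w}\beta_p+O(w^{-c})$ for large $N$. We saw in the proof of Lemma \ref{LF} that $\beta_p=1+O(p^{-2})$. Letting $w$ tend to infinity completes the proof.
\end{proof}

\end{document}
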